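# Existence and the sharp uniqueness threshold for SDEs with divergence-free distributional drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $dX=b\,dt+\sqrt2\,dW$ with divergence-free $b\in L^q_TH^\alpha_p(\mathbb R^d)$, where $\alpha\in[-1,0]$ and $p,q\in[2,\infty]$. Hao and Zhang constructed weak solutions when $d/p+2/q<2+\alpha$ and the initial law has an $L^2$ density. We show that under their exponent condition every initial law is allowed, and that for absolutely continuous laws no exponent condition is needed. For $d\ge3$ we prove that the mollified equations converge for all drifts in the space if and only if $\alpha\ge 2/\min(p,q)-1$. Uniqueness extends logarithmically beyond this line, and to exponentially integrable stream matrices. A single time-independent drift shows that both extensions are sharp up to iterated logarithms.

## 1. Introduction

Fix $d\ge2$ and $T>0$, and put $Q=(0,T)\times\mathbb R^d$. We consider
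$$dX_t=b(t,X_t)\,dt+\sqrt2\,dW_t,\qquad X_0\sim\mu,\qquad \operatorname{div}b=0 .$$
Let $\phi\in C_c^\infty(\mathbb R^d)$ be a probability density, $\phi_n=n^d\phi(n\cdot)$ and $b_n=b*\phi_n$. Let $P^n_\mu$ be the law of the solution $X^n$ with drift $b_n$. We write $H^\alpha_p$ for the Bessel potential spaces, with $H^{-1}_\infty=L^\infty+\operatorname{div}L^\infty$, and $(\Delta_j)_{j\ge0}$ for the Littlewood–Paley blocks.

For a skew matrix field $A$, set $(\operatorname{div}A)_j=\sum_i\partial_iA_{ij}$. If $b=\operatorname{div}A$, then
$$\mathcal L\varphi:=(\partial_t+\Delta+b\cdot\nabla)\varphi=\partial_t\varphi+\operatorname{div}((I+A)\nabla\varphi).$$

### Previous results

Hao and Zhang [HZ] assume that $\mu$ has an $L^2$ density and that $b\in L^q_TH^\alpha_p$ with
$$\tfrac dp+\tfrac2q<2+\alpha. \tag{1}$$
They prove that subsequences of $P^n_\mu$ converge to weak solutions which are Markov at almost every time. The whole sequence converges if in addition $b\in L^\infty_T\mathcal B+L^2(Q)$. Here $\mathcal B$ consists of the drifts for which $b\cdot\nabla:H^1\to H^{-1}$ is bounded.

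Gräfner and Perkowski [GP] construct energy solutions for absolutely continuous $\mu$ when $A\in L^q_TL^p$, $p<\infty$ and $1/p+1/q<1/2$. They prove uniqueness if in addition $b$ is the sum of an $L^2(Q)$ field and the divergence of a bounded skew field. This class contains $L^r_TB^{2/r-1}_{r,1}$. In [GP, G], $A$ may also blow up on a sufficiently small compact set.

Arbitrary starting points have been treated for supercritical *functions* [ZZ], and for subcritical or critical distributions [HZ, KV, CHZ]. For supercritical distributions a density has been required; see the discussion in [CHZ].

Weak solutions that are not required to be energy solutions can be non-unique [RZZ, LR]. Bounded finite-energy solutions of the PDE can be non-unique for time-dependent drifts below $L^2$ [MS, CL]. For the stationary PDE, uniqueness holds if $b\in L^2$ or $e^{c|A|}\in L^1$ [Zh, Su]. Stationary counterexamples were known with $b\in L^p$ for $p<3/2$ when $d=3$ [Zh], and for $p<2(d-1)/(d+1)$ when $d\ge4$ [CO].

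### Results

Our general existence hypothesis is
$$b=\operatorname{div}A,\quad A\text{ skew},\quad |A(t,x)|\le\langle x\rangle\big(F(t,x)+m(t)\big),\quad F\in L^2(Q),\ m\in L^2(0,T). \tag{E}$$

A *weak solution* is a continuous adapted process satisfying $X=X_0+D+\sqrt2W$, where $W$ is a Brownian motion of the filtration and $\int_0^\cdot b_k(s,X_s)ds\to D$ uniformly in probability (ucp).

Let $\mathcal E=\{g+\operatorname{div}G: g\in L^1(Q),\,G\in L^2(Q)\}$, with the quotient norm. The test functions $C_c^\infty([0,T]\times\mathbb R^d)$ are dense in $\mathcal E$. A continuous adapted process $X$ is an *energy solution* if:

* the map $f\mapsto\int_0^\cdot f(s,X_s)ds$ extends from test functions to a map $\mathcal I$ on $\mathcal E$ which is continuous for ucp convergence;
* $\varphi(t,X_t)-\mathcal I(\mathcal L\varphi)_t$ is a local martingale for each test function $\varphi$.

The energy solutions of [GP] have these properties. We call $X$ *Markov at time $s$* if $\mathbb E[f(X_t)\mid X_u,u\le s]=\mathbb E[f(X_t)\mid X_s]$ for all $t\ge s$ and $f\in C_b$.

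**Theorem 1.** *Let $\alpha\in[-1,0]$ and $p,q\in[2,\infty]$. Every divergence-free $b\in L^q_TH^\alpha_p$ satisfies (E), and the following hold.*

**(a)** *For any drift satisfying (E) and any absolutely continuous $\mu$, the sequence $(P^n_\mu)$ is tight. Each limit point is the law of a weak solution which is an energy solution and is Markov at almost every time. Every subsequence has a further subsequence that converges for all such $\mu$ at once.*

**(b)** *If (1) holds, then $(P^n_\mu)$ is tight for every probability measure $\mu$. Each limit point is the law of a weak solution which is Markov at almost every time. The limit defining $D$ exists in $L^2(\Omega;C[0,T])$.*

**(c)** *Suppose that*
$$\alpha\ge\frac{2}{\min(p,q)}-1. \tag{2}$$
*For absolutely continuous $\mu$, the energy solution is unique in law and Markov at every time. The whole sequence $P^n_\mu$ converges to its law, for every mollifier.*

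**(d)** *Suppose that (2) fails, and that $d\ge3$ or $q\le p$. For every mollifier there are a compactly supported divergence-free $b\in L^q_TH^\alpha_p$ and a law $\mu$ with bounded density such that $P^n_\mu$ does not converge. In particular, energy solutions are not unique.*

Part (c) follows from a stronger, local criterion.

**(U)** For each ball $B$ there are $r>2$, $C_0\ge1$ and a measurable $\omega:[3,\infty)\to[1,\infty)$ with $\int_3^\infty\frac{d\lambda}{\lambda\omega(\lambda)}=\infty$, with the following property. For each $\lambda\ge3$ one can write $b=\operatorname{div}A^\lambda+c^\lambda$ on $(0,T)\times B$, with $A^\lambda$ skew and
$$\int_0^T\!\!\int_B\Big(\frac{|A^\lambda|}{\omega(\lambda)}-C_0\Big)_+^r+\Big(\frac{|c^\lambda|}{\lambda\omega(\lambda)}-C_0\Big)_+^2\le\frac{C_0}{\lambda^2\omega(\lambda)} .$$

**Theorem 2.** *Under (E) and (U), the conclusions of Theorem 1(c) hold. Condition (U) holds for finite sums of divergence-free drifts of the following types:*

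1. *$b\in L^2((0,T)\times B)$ for every ball $B$;*
2. *$b=\operatorname{div}A$ with $A$ skew, where for every ball $\int_0^T\!\int_Be^{c|A|}<\infty$ for some $c>0$;*
3. *$\|\Delta_jb\|_{L^r_TL^p}\le C\,2^{j(1-2/r)}(1+j)^{1-1/r}$, for some $2<r<\infty$ and $r\le p\le\infty$.*

**Theorem 3.** *Let $d\ge3$ and fix a mollifier. There is a time-independent, compactly supported skew field $A$ such that $b=\operatorname{div}A$ has these properties:*

* *$\exp(|A|^\gamma)\in L^1_{\rm loc}$ for all $\gamma\in(0,1)$, and $b\in L^p$ for all $1\le p<2$;*
* *$\|\Delta_jb\|_p\le C_p2^{j(1-2/p)}(j\log^2j)^{1-1/p}$ for all $2<p<\infty$ and $j\ge2$;*
* *$b\in H^\alpha_p$ whenever $2\le p<\infty$ and $\alpha<2/p-1$;*
* *$P^n_\mu$ does not converge, for some $\mu$ with a $C_c^\infty$ density.*

**What is new.** Parts (a) and (b) each remove one of the two hypotheses of [HZ]. Part (a) also removes the restrictions $p<\infty$ and $1/p+1/q<1/2$ of [GP].

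Uniqueness under strict inequality in (2) is essentially due to [GP]. Theorem 2 replaces their $B^{2/r-1}_{r,1}$ by a space larger than $B^{2/r-1}_{r,\infty}$, and bounded $A$ by exponentially integrable $A$. It also contains the uniqueness class of [HZ]. Indeed, by [MV] each element of $\mathcal B$ is, with norm control, the sum of an $L^2_{\rm loc}$ field and the divergence of a skew field in $\mathrm{bmo}$.

Part (d) and Theorem 3 give the converse. The drift of Theorem 3 satisfies (1), so the extra hypothesis for convergence in [HZ] cannot be dropped. We leave (d) open when $d=2$ and $p<q$.

## 2. Preliminaries

Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_2;[0,1])$ equals $1$ on $B_1$.

**Verification of (E).** Let $b\in L^2_TH^{-1}_p$ be divergence-free, $2\le p\le\infty$. Put $b^0=\Delta_0b$ and $b^1=b-b^0$. Then $b=\operatorname{div}(A^0+A^1)$, where
$$A^0_{ij}(x)=\int_0^1s^{d-2}\big(x_ib^0_j(sx)-x_jb^0_i(sx)\big)ds,\qquad A^1_{ij}=\Delta^{-1}(\partial_ib^1_j-\partial_jb^1_i). \tag{3}$$
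We have $|A^0|\le C|x|\,\|b^0(t)\|_\infty$. Also $A^1\in L^2_TL^p$ if $p<\infty$, and $A^1\in L^2_T\mathrm{bmo}$ if $p=\infty$. In both cases $\langle x\rangle^{-1}A^1\in L^2_TL^r$ for some $r\in[2,\infty)$. Splitting this function at the height $\|\langle x\rangle^{-1}A^1(t)\|_r$ gives (E).

Call a drift *regular* if it is divergence-free and belongs to $L^1_TC_b^\infty$. The next lemma combines Nash's bound [N] with the Lyons–Zheng decomposition [LZ], which is the "Itô trick" of [GP]. Its constants do not depend on the drift.

**Lemma 4.** *Let $X$ solve the SDE with a regular drift on $[s,t]$.*

(i) *Lebesgue measure is invariant, and the transition density from $s$ to $t$ is at most $C(t-s)^{-d/2}$.*

(ii) *Suppose $X_s$ has density at most $K$. For $G\in L^2_TC_b^\infty$ put $S=\sup_{u\in[s,t]}|\int_s^u\operatorname{div}G(\tau,X_\tau)d\tau|$. Then for $2\le r<\infty$,*
$$\|S\|_{L^r(\Omega)}\le C_rK^{1/r}\|G\|_{L^2(s,t;L^r)}.$$

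(iii) *In the same situation on a flat torus of volume $V$, for any measurable splitting $G=G_1+G_2$,*
$$\mathbb P(S>a)\le CKa^{-2}\|G_1\|^2_{L^2L^2}+CKV\exp\big(-ca^2/\|G_2\|^2_{L^2L^\infty}\big).$$

*Proof.* For each Brownian path the map $X_s\mapsto X_t$ preserves volume. The density bound is Nash's, since the drift drops out of the $L^2$ energy identity.

Give $(X_s,W)$ the measure $\mathbf P=\text{Lebesgue}\otimes\text{Wiener}$. The law in (ii) and (iii) is at most $K\mathbf P$. Put $\hat X_u=X_{s+t-u}$ and $\hat W_u=W_{s+t-u}-W_t$. By volume preservation, $(X_t,\hat W)$ again has distribution $\mathbf P$. The process $\hat X$ solves the SDE driven by $\hat W$ with the reversed drift, so it is adapted to this pair. Moreover,
$$\int_s^uG(\tau,X_\tau)\cdot dW_\tau+\int_{s+t-u}^tG(s+t-\tau,\hat X_\tau)\cdot d\hat W_\tau=-\sqrt2\int_s^u\operatorname{div}G(\tau,X_\tau)d\tau .$$
For $G$ smooth in time, this holds because the two Riemann sums add up to minus a covariation sum. The general case follows by approximation.

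Now (ii) follows from the Burkholder–Davis–Gundy and Minkowski inequalities. For (iii), apply Doob's inequality to the integrals of $G_1$ and the exponential martingale inequality to those of $G_2$. ∎

## 3. Existence

### Proof of Theorem 1(a)

Put $A_n=A*\phi_n$. The drift $b_n$ is smooth in $x$ with linear growth, so $X^n$ is well defined. Assume first that $\mu$ has compact support and density at most $K$.

*Step 1: no escape to infinity.* We follow Takeda's method [T]. Put $\psi=\log\langle x\rangle$ and $G=\chi_R(I+A_n)\nabla\psi$. By (E), $|G|\le C(F*\phi_n+1+m)$. Until $X^n$ leaves $B_R$,
$$\psi(X^n_t)-\psi(X_0)=\int_0^t\operatorname{div}G(s,X^n_s)ds+\sqrt2\int_0^t\nabla\psi(X_s^n)\cdot dW_s .$$
Replace $A_n$ by $\chi_RA_n$, and extend this field and $G$ periodically with period $8R$. The process is unchanged before its exit from $B_R$. For large $R$, Lemma 4(iii) gives
$$\sup_n\mathbb P\big(\sup_t|X_t^n|\ge R\big)\le C(\log R)^{-2}+CR^de^{-c\log^2R}\longrightarrow0 .$$
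We may therefore replace $A_n$ by $\chi_nA_n$, at a cost $o(1)$ in total variation. The drifts are now regular.

*Step 2: compactness.* For $f\in\mathcal E\cap L^1_TC_b^\infty$, mollify a decomposition $f=g+\operatorname{div}G$ in space. Lemma 4 gives
$$\mathbb E\sup_t\Big|\int_0^tf(s,X^n_s)ds\Big|\le C_K\|f\|_{\mathcal E}. \tag{4}$$
For fixed $R$, $\operatorname{div}(\chi_RA_n)$ converges in $\mathcal E$. Approximate its limit by a test function. By (4), the integral of $\operatorname{div}(\chi_RA_n)$ along $X^n$ is then, for large $n$, arbitrarily close in mean to a process with a Lipschitz constant independent of $n$. Together with Step 1 this proves tightness.

Let $(X,W)$ be a limit in law of $(X^n,W)$ along a subsequence. Estimate (4) passes to $X$ and defines $\mathcal I$. The same approximation shows that if $f_n\in L^1_TC_b^\infty$ and $f_n\to f$ in $\mathcal E$, then
$$\Big(X^n,W,\int_0^\cdot f_n(s,X^n_s)ds\Big)\Longrightarrow(X,W,\mathcal I(f)).$$

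Take $f_n=(\partial_t+\Delta+b_n\cdot\nabla)\varphi$. The corresponding martingales are bounded in $L^2$, so $X$ is an energy solution. Next take $f_n=\operatorname{div}(\chi_RA_n)$. On $\{\sup|X|<R\}$ we get
$$X-X_0-\sqrt2W=\mathcal I(\operatorname{div}(\chi_RA))=\lim_k\int_0^\cdot b_k(s,X_s)ds .$$
Thus $X$ is a weak solution.

*Step 3: general densities.* If $\mu=\rho\,dx$, condition on the events $\{|X_0|\le K,\ \rho(X_0)\le K\}$, which exhaust the probability space. This gives tightness.

If $P^n_\mu\to P$ along a subsequence, then $h(X_0)P^n_\mu\to h(X_0)P$ for every $h\in L^1(\mu)$, as one sees by approximating $h$ by bounded continuous functions. The same holds jointly with $W$. Hence Step 2 applies to the limit on each of the above events. Taking $\mu$ Gaussian shows that one subsequence serves all absolutely continuous laws. The Markov property is proved at the end of this section.

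### Proof of Theorem 1(b)

Write $[f]_{p,q}=\big\|\sup_z\|f(t)\|_{L^p(B_1(z))}\big\|_{L^q(0,T)}$.

*Step 1: reduction.* We claim that for some $p_0,q_0\in(2,\infty)$,
$$b=g+\operatorname{div}G,\qquad [g]_{p_0/2,q_0/2}+[G]_{p_0,q_0}<\infty,\qquad 2\theta:=1-\tfrac d{p_0}-\tfrac2{q_0}>0. \tag{5}$$
Let $\sigma=1+\alpha-d/p$. If $\sigma<0$, use $H^\alpha_p\subset H^{-1}_{p_0}$ with $d/p_0=-\sigma$. If $\sigma=0$, then $q>2$ and any large $p_0$ works. In both cases take $q_0=q$, or $q_0$ large if $q=\infty$.

If $\sigma>0$, then $a(t)=1+\|b(t)\|_{B^{-1+\epsilon}_{\infty,\infty}}$ lies in $L^2(0,T)$ for some $\epsilon\in(0,1)$. Split $b(t)$ at frequency $a(t)$. The low part is bounded by $Ca^{2-\epsilon}$. The high part is the divergence of a field bounded by $Ca^{1-\epsilon}$. So (5) holds with $q_0=4/(2-\epsilon)$ and large $p_0$.

In particular each $b_n$ is regular.

*Step 2: an estimate from a point.* Let $X$ have any regular drift and start from $x$ at time $s$. Let $f=g'+\operatorname{div}G'$ with $g'\in L^1_TC_b^\infty$ and $G'\in L^2_TC_b^\infty$. Then
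$$\Big\|\sup_{t\in[s,s+h]}\Big|\int_s^tf(u,X_u)du\Big|\Big\|_{L^2(\Omega)}\le Ch^\theta\|G'\|_{L^{q_0}L^{p_0}}+Ch^{2\theta}\|g'\|_{L^{q_0/2}L^{p_0/2}}. \tag{6}$$
Indeed, $X_{s+\tau}$ has density at most $C\tau^{-d/2}$. By Lemma 4(ii) with $r=p_0$, the contribution of $\operatorname{div}G'$ on $[s+\tau,s+2\tau]$ is at most
$$C\tau^{-d/(2p_0)}\tau^{1/2-1/q_0}\|G'\|=C\tau^\theta\|G'\|.$$
Sum this over $\tau=2^{-k}h$, $k\ge1$. For $g'$, the density bound gives
$$\mathbb E\int_s^{s+h}|g'(u,X_u)|du\le C\int_0^h\tau^{-d/p_0}\|g'(s+\tau)\|_{p_0/2}\,d\tau\le Ch^{2\theta}\|g'\|.$$
This is uniform in $(s,x)$. By the Markov property, the second moment is at most twice the square of this bound.

*Step 3: localization.* Apply (6) to the mollification of (5), with $g$ and $G$ cut off outside $B_1(x)$. Uniformly in $n,s,x$ and $\delta,h\le1$,
$$\mathbb P_{s,x}\Big(\sup_{[s,s+h]}|X^n-x|\ge\delta\Big)\le C\delta^{-2}h^{2\theta}.$$
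The strong Markov property and Aldous' criterion give tightness for every $\mu$.

Extend the drift by zero after $T$. The successive times $\tau_i$ at which $X^n$ has moved a unit distance satisfy $\mathbb E[e^{-(\tau_{i+1}-\tau_i)}\mid\mathcal F_{\tau_i}]\le\kappa$ for a constant $\kappa<1$. Therefore
$$\mathbb P_{0,x}\big(\sup_{t\le T}|X_t^n-x|\ge R\big)\le Ce^{-cR}.$$

Let $(\xi_z)_{z\in\mathbb Z^d}$ be a partition of unity by translates of a test function. Then $f=\sum_z(\xi_zg'+\operatorname{div}(\xi_zG'))$. Put
$$N_z=\|\xi_zg'\|_{L^{q_0/2}L^{p_0/2}}+\|\xi_zG'\|_{L^{q_0}L^{p_0}}.$$
The $z$-th term contributes nothing until $X^n$ hits $\operatorname{supp}\xi_z$. Applying (6) at that time bounds its contribution in $L^2(\mathbb P_{0,x})$ by $Ce^{-c|z-x|}N_z$. By Cauchy–Schwarz,
$$\sup_n\mathbb E\sup_t\Big|\int_0^tf(s,X^n_s)ds\Big|^2\le C\sum_zN_z^2\int e^{-c|z-x|}\mu(dx).$$

The weights on the right are summable. For $f=b_k-b_l$, the numbers $N_z$ are uniformly bounded, and each tends to zero as $k,l\to\infty$. So the right side tends to zero. The bound passes to any limit $(X,W)$, and hence $\int_0^\cdot b_k(s,X_s)ds$ converges in $L^2(\Omega;C[0,T])$. Taking $l=n$ identifies its limit with $X-X_0-\sqrt2W$.

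### The Markov property in (a) and (b)

For $f\in C_c^\infty$, the functions $u^n(s,x)=\mathbb E_{s,x}f(X^n_t)$ are bounded in $L^\infty\cap L^2H^1$. They solve $\partial_su^n=-\operatorname{div}((I+A_n)\nabla u^n)$, and the flux is bounded in $L^1_{\rm loc}$. By the Aubin–Lions–Simon lemma, along a further subsequence $u^n(s)\to u(s)$ in $L^1_{\rm loc}$ for almost every $s$. We arrange this for countable dense sets of $f$ and $t$.

For such $s>0$, the laws of $X^n_s$ are tight and have uniformly bounded densities. Thus
$$\mathbb E[Z(X^n)f(X^n_t)]=\mathbb E[Z(X^n)u^n(s,X^n_s)]$$
passes to the limit for each bounded continuous functional $Z$ of the path up to time $s$. Continuity in $f$ and $t$ finishes the proof of (a) and (b). ∎

## 4. Uniqueness

Zhikov and Surnachev [Zh, Su] used Lipschitz truncation for the stationary equation. We use its parabolic version [KL, DSSV], with the time scale and the decomposition of $b$ both adapted to the truncation level. We include the proof of the form we need.

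**Lemma 5.** *Let $v$ be compactly supported in $\mathbb R^{1+d}$, with $|v|\le1$ and $\partial_tv=\operatorname{div}G+g$. Let $\lambda,M\ge1$, and let $h\in L^1$ satisfy*
$$h\ge|\nabla v|+\frac{|G|}M+\frac{|g|}{\lambda M}.$$
*Put $\varepsilon=\lambda M\iint_{h>\lambda}h$. There are an open set $O$ and a compactly supported function $V$ such that, with $C=C(d)$:*

1. *$|V|\le1$, $|\nabla V|\le C\lambda$, and $(V,\nabla V)=(v,\nabla v)$ a.e. outside $O$;*
2. *$\lambda M\iint_O(h+\lambda)\le C\varepsilon$;*
3. *$|\iint(G\cdot\nabla V-gV)|\le C\varepsilon$;*
4. *the spatial support of $V$ lies within distance $C(\varepsilon/\lambda^2)^{1/(d+2)}$ of that of $v$.*

*Proof.* Use the metric $\max(|x-y|,\sqrt{M|t-s|})$, whose doubling constant does not depend on $M$. Let $O$ be the set where the uncentred maximal function of $h$ exceeds $2\lambda$. The weak type inequality gives $\lambda|O|\le C\iint_{h>\lambda}h$, which implies item 2.

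Let $Z$ be a ball of radius $\rho$, and let $v_Z$ be the mean of $v$ on $Z$. Use the spatial Poincaré inequality, and test the equation against a spatial bump function to control the variation of the means in time. This gives
$$\iint_Z|v-v_Z|\le C\rho\iint_Z\Big(|\nabla v|+\frac{|G|}M+\frac{\rho|g|}M\Big).$$
If $Z$ meets $O^c$, it follows that
$$\iint_Z|v-v_Z|\le C\lambda\rho|Z|. \tag{7}$$
For $\rho>1/\lambda$ this holds simply because $|v|\le1$.

By telescoping (7), the means of $v$ converge at every $z\in O^c$; call the limit $v(z)$. Telescoping also gives $|v(z)-v_Z|\le C\lambda\rho$ for each ball $Z$ of radius $\rho$ within distance $C\rho$ of $z$. In particular $v$ is $C\lambda$-Lipschitz on $O^c$.

Let $\delta=\operatorname{dist}(\cdot,O^c)$. Take a Whitney cover of $O$ by balls $Z_i\subset O$ of bounded overlap, with radii $\rho_i\asymp\delta$ on $Z_i$. Take a subordinate partition of unity with $|\nabla\psi_i|\le C/\rho_i$ and $|\partial_t\psi_i|\le CM/\rho_i^2$. Set $V=v$ on $O^c$ and $V=\sum\psi_iv_{Z_i}$ on $O$.

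For $z\in O$, let $z^*$ be a nearest point of $O^c$. Every $v_{Z_i}$ with $z\in Z_i$ is within $C\lambda\delta(z)$ of $v(z^*)$. Hence on $O$,
$$|V(z)-v(z^*)|\le C\lambda\delta,\qquad|\nabla V|\le C\lambda,\qquad|\partial_tV|\le C\lambda M/\delta .$$
It follows that $V$ is globally $C\lambda$-Lipschitz: use the derivative bounds for two points at distance at most $\delta/2$, and pass through their nearest points in $O^c$ otherwise. This proves item 1. Item 4 follows from $\rho_i^{d+2}/M\le C|O|$. Applying (7) to a fixed dilate of each $Z_i$ gives $\iint_O|v-V|/\delta\le C\lambda|O|$.

Let $J_s$ be convolution with an even smooth probability kernel at metric scale $s$. The Lipschitz bound gives $|\partial_tJ_sV|\le C\lambda M/s$. Where $\delta>2s$ we also have $|\partial_tJ_sV|\le C\lambda M/\delta$. So the latter bound holds throughout $O$. Since $\iint V\partial_tJ_sV=0$,
$$\Big|\iint(G\cdot\nabla J_sV-gJ_sV)\Big|=\Big|\iint(v-V)\,\partial_tJ_sV\Big|\le C\lambda^2M|O| .$$
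Letting $s\to0$ proves item 3. ∎

**Lemma 6.** *Assume (E) and (U). Let $v$ be bounded and supported in a compact subset of $[0,T)\times\mathbb R^d$, with $\nabla v\in L^2$. Suppose that on $\mathbb R^{1+d}$*
$$\partial_tv+\operatorname{div}(A\nabla v)=\operatorname{div}Y+g,\qquad Y\in L^2,\quad g\in L^1 .$$
*Then $\iint Y\cdot\nabla v=\iint gv$.*

*Proof.* Normalize $|v|\le1$. Apply (U) on an open ball $B$ containing the spatial support of $v$, and extend $A^\lambda,c^\lambda$ by zero.

On $(0,T)\times B$, the skew field $A-A^\lambda\in L^2$ has divergence $c^\lambda\in L^2$, and $c^\lambda$ is divergence-free. Approximating $v$ in $L^2H^1$ gives $\operatorname{div}((A-A^\lambda)\nabla v)=\operatorname{div}(c^\lambda v)$. Thus
$$\partial_tv=\operatorname{div}G+g,\qquad G=Y-A^\lambda\nabla v-c^\lambda v .$$
Fix $K\ge2C_0$. Apply Lemma 5 at level $8\lambda$, with $M=K\omega(\lambda)$ and
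$$h=|\nabla v|+\frac{|Y|+|A^\lambda||\nabla v|+|c^\lambda|}M+\frac{|g|}{\lambda M}.$$

To estimate $\varepsilon$, set $f=|\nabla v|+|Y|\in L^2$ and
$$\xi=\frac f\lambda,\qquad a=\frac{|A^\lambda|}M,\qquad c=\frac{|c^\lambda|}{\lambda M},\qquad\gamma=\frac{|g|}{\lambda^2M}.$$
Write $\bar u=u1_{u>1}$ and $r'=r/(r-1)<2$. Young's inequality gives
$$h/\lambda\le(1+a)\xi+c+\gamma\le4+3\bar\xi^{\,r'}+2\bar a^{\,r}+\bar c^{\,2}+\bar\gamma .$$
Consequently
$$\varepsilon\le C\lambda^2M\iint(\bar\xi^{\,r'}+\bar a^{\,r}+\bar c^{\,2}+\bar\gamma).$$
Where $a>1$ we have $|A^\lambda|/\omega-C_0\ge Ka/2$, and similarly for $c$. By (U),
$$\varepsilon\le CK\omega(\lambda)e(\lambda)+\frac{CC_0}K+C\iint_{|g|>\lambda^2}|g|,\qquad e(\lambda)=\lambda^{2-r'}\iint_{f>\lambda}f^{r'} .$$
By Fubini, $\int_0^\infty e(\lambda)\,d\lambda/\lambda=\|f\|_2^2/(2-r')<\infty$. The divergence condition on $\omega$ therefore yields a sequence $\lambda\to\infty$ along which $\omega(\lambda)e(\lambda)\to0$. Along it, $\limsup\varepsilon\le CC_0/K$ and $|O|\to0$. By item 4, $V$ eventually has compact spatial support in $B$.

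Outside $O$, skew symmetry gives $G\cdot\nabla V=Y\cdot\nabla v-Vc^\lambda\cdot\nabla V$. Also $\iint Vc^\lambda\cdot\nabla V=0$, because $c^\lambda$ is divergence-free in $B$. Hence
$$\Big|\iint G\cdot\nabla V-\iint_{O^c}Y\cdot\nabla v\Big|\le C\lambda\iint_O(|G|+|c^\lambda|)\le C\varepsilon .$$
Use item 3 and pass to the limit. We obtain $|\iint(Y\cdot\nabla v-gv)|\le CC_0/K$. Let $K\to\infty$. ∎

Put $\mathcal D=C_c^\infty([0,T)\times\mathbb R^d)$.

**Lemma 7.** *Assume (E) and (U). For each test function $f$ there are uniformly bounded $\psi_k\in\mathcal D$ with $\mathcal L\psi_k\to f$ in $\mathcal E$.*

*Proof. Step 1: $\mathcal{LD}$ is dense in $\mathcal E$.* A continuous functional on $\mathcal E$ is given by a function $w\in L^\infty(Q)$ with $\nabla w\in L^2(Q)$. Suppose it annihilates $\mathcal{LD}$, and extend $w$ by zero to negative times. Then $\partial_tw=\operatorname{div}((I-A)\nabla w)$ for $t<T$.

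For $\zeta\in C_c^\infty((-\infty,T)\times\mathbb R^d)$, Lemma 6 applies to $v=\zeta w$ with
$$Y=\nabla v-w(I-A)\nabla\zeta,\qquad g=w\partial_t\zeta-\nabla\zeta\cdot(I-A)\nabla w .$$
Expanding its conclusion gives, for $\Phi=\zeta^2$,
$$2\iint\Phi|\nabla w|^2=\iint w^2\partial_t\Phi-2\iint w\,\nabla w\cdot(I+A)\nabla\Phi .$$
By polarization this holds for every test function $\Phi$. By (E) and dominated convergence we may take $\Phi=\kappa(t)\eta_R(x)$, where $\kappa$ is a test function and $\eta_R=(1+|x|^2/R^2)^{-d}$, $R\ge1$.

We have $\langle x\rangle|\nabla\eta_R|\le C\sigma_R\eta_R$, where $\sigma_R=\langle x\rangle|x|/(R^2+|x|^2)\le1$. After absorbing $\nabla w$, we get for almost every $t$
$$\int w(t)^2\eta_R\le C\int_0^t(1+m^2)\int w^2\eta_R+C\|w\|_\infty^2\iint F^2\sigma_R^2 .$$
The last term vanishes as $R\to\infty$. Gronwall's lemma gives $w=0$, and density follows from the Hahn–Banach theorem.

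*Step 2: uniform boundedness.* Assume $|f|\le1$. Choose $\varphi_k\in\mathcal D$ with $\mathcal L\varphi_k=f+g_k+\operatorname{div}G_k$, where $g_k\to0$ in $L^1$ and $G_k\to0$ in $L^2$.

Let $\beta:\mathbb R\to[0,1]$ be smooth and vanish on $(-\infty,0]$, with $\beta'$ bounded and positive on $(0,\infty)$. Put $\Gamma(u)=\int_0^u\beta$ and $u=\varphi_k-(T-t)$. Test the equation for $u$ against $\beta(u)\in\mathcal D$ on $(t,T)$. Since $1+f\ge0$,
$$\int\Gamma(u(t))+\tfrac12\int_t^T\!\!\int\beta'(u)|\nabla\varphi_k|^2\le\|g_k\|_1+C\|G_k\|_2^2 .$$
The same argument applies to $-\varphi_k$. Thus
$$\big|\{|\varphi_k|\ge T+1\}\big|\to0,\qquad\iint_{T+1\le|\varphi_k|\le T+2}|\nabla\varphi_k|^2\to0 .$$
Take a smooth $S$ with $S(u)=u$ for $|u|\le T+1$ and $S'(u)=0$ for $|u|\ge T+2$. Put $\psi_k=S(\varphi_k)$. With $S',S''$ evaluated at $\varphi_k$,
$$\mathcal L\psi_k=S'(f+g_k)+\operatorname{div}(S'G_k)+S''\big(|\nabla\varphi_k|^2-G_k\cdot\nabla\varphi_k\big),$$
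and this tends to $f$ in $\mathcal E$. ∎

**Proof of Theorem 2.** Let $X$ be an energy solution, and take $f,\psi_k$ from Lemma 7. Stop the local martingale $\psi_k(t,X_t)-\mathcal I(\mathcal L\psi_k)_t$ when $|\mathcal I(\mathcal L\psi_k-f)|$ first reaches $1$. The stopped martingales are uniformly bounded, and the probability of stopping tends to zero. Since $\psi_k(T)=0$, for every $s$,
$$\mathbb E\Big[\int_s^Tf(t,X_t)dt\,\Big|\,\mathcal F_s\Big]=-\lim_k\psi_k(s,X_s)\quad\text{in }L^1 .$$
By path continuity, this identity gives the Markov property at $s$. The functions $\psi_k$ do not depend on $X$. So the identity also determines the law of $(X_{t_1},\dots,X_{t_{j+1}})$ from that of $(X_{t_1},\dots,X_{t_j})$, for $0=t_1<\dots<t_{j+1}$. Uniqueness follows by induction. Theorem 1(a) then gives convergence of $P_\mu^n$.

We verify (U) for the three types with $\omega=\log\lambda$. For type 1 take $A^\lambda=0$. For type 2 take $c^\lambda=0$. The integral in (U) is then at most $C\lambda^{-cC_0}\iint e^{c|A|}$, which suffices for large $C_0$.

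For type 3 take $c^\lambda=\sum_{2^j\le\lambda}\Delta_jb$, and define $A^\lambda$ from the remaining blocks by the second formula in (3). Summing over $j$ gives
$$\|A^\lambda\|_{L^r((0,T)\times B)}+\lambda^{-1}\|c^\lambda\|_{L^r((0,T)\times B)}\le C\lambda^{-2/r}(\log\lambda)^{1-1/r}.$$
This implies (U), because $(u-1)_+^s\le u^r$ for $u\ge0$ and $2\le s\le r$. The same inequality lets us lower $r$ in (U). The triangle inequality then handles sums. ∎

**Proof of Theorem 1(c).** Let $r=\min(p,q)$. Under (2), $b$ is of type 1 if $r=2$ and of type 3 if $2<r<\infty$. If $r=\infty$, it is of type 2 by (3) and the John–Nirenberg inequality. ∎

## 5. The time-independent counterexample

We prove Theorem 3. The flow passes through a Cantor set, and mollifications at different scales join its incoming and outgoing branches differently. The angular cancellation is inspired by Zhikov's point singularity [Zh]. Spreading a singularity over a Cantor set is an idea used for the Lavrentiev gap in [BDS].

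Write $x=(y,z,x')\in\mathbb R^2\times\mathbb R\times\mathbb R^{d-3}$, and let $(r,\theta)$ be polar coordinates for $y$. Curls and cross products act in $(y,z)$. Fix a nonzero $0\le\vartheta\in C_c^\infty(\mathbb R^{d-3})$, with $\vartheta=1$ if $d=3$.

### 5.1 Construction

Put $\ell_0=1$ and $\ell_{k+1}=2^{-a_k}\ell_k$, where $a_k=3+\lceil2^k/(k+1)^2\rceil$. Let $\Lambda(r)=\log(10+1/r)\,(\log\log(10+1/r))^2$. Then
$$a_k\to\infty,\qquad\sum_k2^{-k}a_k<\infty,\qquad2^k\le C\Lambda(r)\ \text{ for }r\le\ell_k. \tag{8}$$

Let $\mathcal C_0=[0,1]$. To obtain $\mathcal C_{k+1}$, divide each interval of $\mathcal C_k$ into closed intervals of length $\ell_{k+1}$ and keep every second one. Then $|\mathcal C_k|=2^{-k}$. Every point of $\mathcal C_k$ is within $2\ell_{k+1}$ of $\mathcal C=\bigcap_j\mathcal C_j$.

Set $F_k(z)=2^k|\mathcal C_k\cap(-\infty,z]|$. We have $|F_{k+1}-F_k|\le2^k\ell_{k+1}1_{\mathcal C_k}$, and $F_k'$ has total variation $2/\ell_k$.

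Define $H(y,z)=F_k(z)$ for $2\ell_{k+1}\le r\le\ell_k$, and $H=F_0$ for $r\ge1$. Interpolate affinely in $r$ on each interval $[\ell_{k+1},2\ell_{k+1}]$. Put $U=\vartheta\nabla_{y,z}H$. The preceding facts give:

* **(H1)** $|U|\le C2^k1_{\mathcal C_k}(z)$ for $\ell_{k+1}<r\le\ell_k$. Hence $|U|\le C\Lambda(r)$ and $\int|U|\,dz\,dx'\le C$. Also $U$ is supported in $\{\operatorname{dist}(z,\mathcal C)\le2r\}$.
* **(H2)** For $\rho\le1$, the total variation of $U$ in $\{\rho/2\le r\le4\rho\}$ is at most $C\rho$.

For (H2), note that only those $F_k$ with $\ell_k\ge\rho/4$ occur in this region. So the variation in $z$ is at most $C/\rho$ for each $y$, and the annulus has area $C\rho^2$. The boundedly many jumps in $r$, and the derivatives in $y$ and $x'$, each contribute at most $C\rho$.

Since $H$ is bounded, locally Lipschitz off the axis, and has locally integrable gradient, $H\in W^{1,1}_{\rm loc}$. Thus $\operatorname{curl}U=0$ in distributions.

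Fix a small $\delta>0$, to be chosen below in terms of $\phi$. Take smooth $\psi_1,\psi_2:S^1\to[0,1]$ such that:

* $\psi_1=1$ within angle $\delta$ of the $y_2$-axis, and $\psi_1=0$ beyond angle $2\delta$ from it;
* $\psi_2=0$ within angle $\delta$ of the $y_1$-axis, and $\psi_2=1$ beyond angle $2\delta$ from it.

For $2\ell_{k+1}\le r\le\ell_k$, let $\Psi(y)=\psi_1(\theta)$ if $k$ is odd and $\Psi(y)=\psi_2(\theta)$ if $k$ is even. In between, use smooth convex interpolation in $r$. Cut $\Psi$ off on $1\le r\le2$. Then $|\nabla\Psi|\le C/r$. For $r\le1$, $\Psi=0$ within angle $\delta$ of the $y_1$-axis and $\Psi=1$ within angle $\delta$ of the $y_2$-axis. Define
$$b=\operatorname{curl}(\Psi U)=\nabla\Psi\times U,$$
with zero components in the $x'$ directions. Thus $b=\operatorname{div}A$, where the nonzero entries of the skew field $A$ are, up to sign, the components of $\Psi U$.

**Regularity.** The bound $|A|\le C\Lambda(r)$ gives $\exp(|A|^\gamma)\in L^1_{\rm loc}$ for $\gamma<1$. Decompose $\Psi$ by a smooth partition of unity into pieces supported where $r\asymp2^{-i}$. By (H1), the corresponding pieces of $A$ and $b$ satisfy
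$$\|A^{(i)}\|_p+2^{-i}\|b^{(i)}\|_p\le C2^{-2i/p}\Lambda(2^{-i})^{1-1/p}.$$
Hence $b\in L^p$ for $p<2$, and
$$\|\Delta_jb\|_p\le C\sum_i2^{\min(i,j)}2^{-2i/p}\Lambda(2^{-i})^{1-1/p}.$$
For $p>2$ this is the bound claimed in Theorem 3. For $p=2$ it grows polynomially in $j$. The claim about $H^\alpha_p$ follows.

### 5.2 Two almost conserved quantities

Let $\operatorname{supp}\phi\subset B_{R_0}$ and $\epsilon=R_0/n$. For large $k$, choose $n=n_k$ with $\epsilon\asymp\sqrt{\ell_k\ell_{k+1}}$. Then $\epsilon/\ell_k\to0$ and $\ell_{k+1}/\epsilon\to0$. Put $r_\epsilon=\max(r,\epsilon)$ and $\Psi_n=\Psi*\phi_n$, so that $|\nabla\Psi_n|\le C/r_\epsilon$.

We claim that for large $k$, in the region $r\le1/2$,
$$\Psi_n<\tfrac14\ \text{ on the $y_1$-axis if $k$ is odd},\qquad\Psi_n>\tfrac34\ \text{ on the $y_2$-axis if $k$ is even}. \tag{9}$$
Indeed, $\Psi_n(y)$ averages $\Psi$ over the disc of radius $\epsilon$ about $y$, with a density at most $C_\phi\epsilon^{-2}$. Let $k$ be odd and $y_2=0$. If $|y_1|\ge\epsilon/\sin\delta$, then $\Psi$ vanishes on this disc. Otherwise the disc lies in $\{r\le\ell_k\}$, and $\Psi$ vanishes on it outside a set of area at most $2\epsilon^2\tan2\delta+4\pi\ell_{k+1}^2$. Choosing $\delta$ so that $2C_\phi\tan2\delta<1/8$ proves the first claim. The second follows by the same argument for $1-\Psi$.

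Fix smooth functions as follows:

* $\beta\in C_c^\infty(1/4,3/4)$ is nonzero;
* $\kappa(r)$ equals $1$ for $r\le1/4$ and $0$ for $r\ge1/2$;
* $\zeta$ equals $1$ on $[0,6]$ and $0$ on $[7,\infty)$.

Put $s_1=\operatorname{sgn}y_2$ and $s_2=\operatorname{sgn}y_1$. For $n=n_k$ with $k\equiv i\pmod2$, define
$$w_i^n=\vartheta\,\kappa(r)\,\zeta\Big(\frac{\operatorname{dist}(z,\mathcal C)}{r_\epsilon}\Big)\,s_i\,\beta(\Psi_n).$$
By (9), $\beta(\Psi_n)$ vanishes near the jump of $s_i$. So $w_i^n$ is Lipschitz and compactly supported. Define $w_i$ by the same formula with $r,\Psi$ in place of $r_\epsilon,\Psi_n$. Finally, set
$$g_i=\vartheta\, s_i\,\beta(\Psi)\,b\cdot\nabla\kappa ,$$
which is bounded and compactly supported.

**Lemma 8.** *Along $k\equiv i\pmod 2$, we have $w_i^n\to w_i$ in $H^1$ and $b_n\cdot\nabla w_i^n\to g_i$ in $L^1$. Moreover $\int(g_1w_2+g_2w_1)\ne0$.*

*Proof.* We have $|\nabla w_i^n|\le C/r_\epsilon$, and $w_i^n$ is supported where $r\le1/2$ and $\operatorname{dist}(z,\mathcal C)\le7r_\epsilon$. For $\rho\le\ell_j$, the $7\rho$-neighbourhood of $\mathcal C$ has length at most $15\cdot2^{-j}$. Hence
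$$\int_{r\le\epsilon}|\nabla w_i^n|^2\le C2^{-k},\qquad\int_{r\le1}r^{-2}1_{\operatorname{dist}(z,\mathcal C)\le7r}\,dy\,dz\le C\sum_j2^{-j}a_j<\infty .$$
The functions and their gradients converge almost everywhere. Dominated convergence gives convergence in $H^1$.

Put $\tilde b_n=\nabla\Psi_n\times U$. The factor $\zeta$ equals $1$ near the support of $U$, and $\tilde b_n\cdot\nabla\Psi_n=0$. Therefore
$$\tilde b_n\cdot\nabla w_i^n=\vartheta s_i\beta(\Psi_n)\,\tilde b_n\cdot\nabla\kappa\longrightarrow g_i\quad\text{in }L^1 .$$
Since $\operatorname{curl}U=0$ and $\int\nabla\phi_n=0$,
$$(b_n-\tilde b_n)(x)=\int\big(\Psi(x-h)-\Psi(x)\big)\,\nabla\phi_n(h)\times\big(U(x-h)-U(x)\big)\,dh .$$
For $|h|\le\epsilon$, the increment of $\Psi$ is at most $C\epsilon/r_\epsilon$. So
$$\int|b_n-\tilde b_n||\nabla w_i^n|\le C\sup_{|h|\le\epsilon}\int_{r\le1/2}r_\epsilon^{-2}|U(x-h)-U(x)|\,dx .$$
We split the last integral into three regions.

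* The region $r\ge\ell_k/2$ contributes at most $C\epsilon/\ell_k$, by (H2) summed over dyadic $\rho$.
* The region where $x$ or $x-h$ has radius less than $2\ell_{k+1}$ contributes at most $C(\ell_{k+1}/\epsilon)^2$, by (H1).
* In the remaining region, $U=\vartheta F_k'e_z$ at both points. The integral in $(z,x')$ is at most $C\epsilon/\ell_k$. So this region contributes at most $C(\epsilon/\ell_k)\log(\ell_k/\epsilon)$.

All three contributions tend to zero.

On the support of $\nabla\kappa$ we have $b=\vartheta\,r^{-1}\psi_2'(\theta)1_{[0,1]}(z)e_r$. Thus
$$\int(g_1w_2+g_2w_1)=\int\vartheta^3\int_0^\infty(\kappa^2)'dr\int_0^{2\pi}s_1s_2\,\beta(\psi_2)^2\psi_2'\,d\theta=-4\int\vartheta^3\int\beta^2\ne0 .$$
Here each of the four quadrants contributes $\int\beta^2$ to the angular integral. ∎

### 5.3 Failure of convergence

Let $R_n=(1-\Delta-b_n\cdot\nabla)^{-1}$. Both $R_n$ and its adjoint are contractions on $L^1$ and from $H^{-1}$ to $H^1$.

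Suppose that $\langle R_nf,h\rangle$ converges for all $f,h\in C_c^\infty$. It then converges for all $f,h\in H^{-1}$, to a bounded bilinear form $\mathcal R(f,h)$. Put
$$f_1=(1-\Delta)w_1-g_1,\qquad f_2=(1-\Delta)w_2+g_2 .$$
By Lemma 8, along odd $k$,
$$w_1^n-R_nf_1=R_n\big[(1-\Delta)(w_1^n-w_1)-(b_n\cdot\nabla w_1^n-g_1)\big]\to0\quad\text{in }H^1+L^1 .$$
Hence $\mathcal R(f_1,h)=\langle w_1,h\rangle$, first for test functions $h$ and then for all $h\in H^{-1}$. The adjoint argument along even $k$ gives $\mathcal R(f,f_2)=\langle f,w_2\rangle$. It follows that $\langle w_1,f_2\rangle=\langle f_1,w_2\rangle$. This says $\int(g_1w_2+g_2w_1)=0$, contradicting Lemma 8.

So there are $f\in C_c^\infty$ and a probability density $h\in C_c^\infty$ for which
$$\langle R_nf,h\rangle=\int_0^\infty e^{-t}\,\mathbb Ef(X^n_t)\,dt,\qquad X_0\sim h\,dx,$$
does not converge. The laws therefore fail to converge on some interval $[0,T_0]$. For an integer $N$, replacing $b$ by $Nb(N\cdot)$, $h$ by $N^dh(N\cdot)$ and $n$ by $Nn$ replaces $T_0$ by $T_0/N^2$. This preserves the regularity claims, so we may assume $T_0\le T$. Theorem 3 is proved. ∎

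**Remark.** The difference of two distinct weak limit points of $R_nf$ is a nonzero $u\in H^1\cap L^\infty$ solving $u-\Delta u-\operatorname{div}(bu)=0$. So for this stationary equation, in every dimension $d\ge3$, neither $b\in\bigcap_{p<2}L^p$ nor $A\in\bigcap_{p<\infty}L^p$ implies uniqueness.

## 6. Proof of Theorem 1(d)

If $p<q$, use Theorem 3. It remains to treat $\alpha<2/q-1$ in any dimension $d\ge2$. We use mixing and unmixing with a parity switch, an idea taken from [CCS]; compare also [MS].

**Construction.** Let $s$ be the $1$-periodic function with $s(\xi)=\xi$ on $[-\frac12,\frac12)$. Put $N_k=2^{k^2}$ and $\tau_k=4^{-k}N_{k+1}^{-2}$. Let $e_{(k)}=e_1$ for odd $k$ and $e_{(k)}=e_2$ for even $k$. Define the phases
$$\varphi_k(x)=N_k\,x\cdot e_{(k)}\in\mathbb R/\mathbb Z .$$
For $\{i,j\}=\{k,k+1\}$, let $S(i,j,\sigma)$ be the shear with velocity $(\tau_kN_i)^{-1}\sigma(\varphi_j)e_{(i)}$, acting for time $\tau_k$. Its flow adds $\sigma(\varphi_j)$ to $\varphi_i$ and preserves $\varphi_j$. Define two blocks.

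* $\mathsf U_k$ is $S(k,k+1,-s)$ followed by $S(k+1,k,s(\cdot+\frac12))$. It sends $(\varphi_k,\varphi_{k+1})=(a,c)$ to $(a-c,a+\frac12)$.
* $\mathsf D_k$ is $S(k+1,k,-s)$ followed by $S(k,k+1,s)$. It sends $(a,c)$ to $(c,c-a)$.

For a large $k_0$, run $\mathsf U_{k_0},\mathsf U_{k_0+1},\dots$ and then $\dots,\mathsf D_{k_0+1},\mathsf D_{k_0}$. This takes time $T_0=4\sum_{k\ge k_0}\tau_k\le T$. Afterwards the drift is zero.

**Regularity.** Each profile $\sigma$ has mean zero. So in a block of index $k$ the drift has a stream matrix bounded by $C(\tau_kN_kN_{k+1})^{-1}\le C16^k$. The velocity is bounded by $C16^kN_{k+1}$.

Multiply the stream matrix by a fixed cutoff equal to $1$ on $[-10,10]^d$, and let $b$ be its divergence. Both bounds persist. By interpolation, $\|b(t)\|_{H^\alpha_p}\le C16^kN_{k+1}^{1+\alpha}$ in these blocks, for every $p\in[2,\infty]$. Since $(1+\alpha)q<2$,
$$\|b\|^q_{L^q_TH^\alpha_p}\le C\sum_k16^{kq}N_{k+1}^{(1+\alpha)q-2}<\infty .$$

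**Failure of convergence.** Let $\mu$ be uniform on $[0,1]^d$. The total displacement due to the periodic drift, mollified or not, is at most $4\sum_{k\ge k_0}N_k^{-1}\le1$. So for large $n$ the cutoff matters only on an event of probability at most $CT_0$. We may therefore compute with the periodic drift. Then $X^n_t$ is uniform modulo $\mathbb Z^d$ at every time.

Take $n=2^JN_J$ with $J>k_0$. Consider a shear $S(i,j,\sigma)$ in a block of index $k<J$. At its start, $\varphi_j$ is uniform and independent of the later Brownian increments. During the shear, $\varphi_j$ moves only by noise. Also
$$\int_0^1|\sigma(\xi+h)-\sigma(\xi)|d\xi\le2|h| .$$
Hence the pair $(\varphi_k,\varphi_{k+1})$ changes by the prescribed affine map of the torus, up to an error of mean size at most
$$CN_{k+1}\sqrt{\tau_k}+CN_{k+1}/n\le C2^{-k}.$$

Next consider all the blocks of index at least $J$ together. The profiles have bounded primitives, so
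$$\|\sigma(\varphi_{J+1})*\phi_n\|_\infty\le Cn/N_{J+1}\le C2^{-J}.$$
Thus the two shears with $i=J$ change $\varphi_J$ by at most $C2^{-J}$. All the other shears have $i\ge J+1$, and together they change it by at most $CN_J/N_{J+1}$. The noise contributes at most $CN_J\sqrt{\tau_J}$ in mean. So these blocks change $\varphi_J$ by at most $C2^{-J}$ in mean.

Each $\mathsf U_k$ with $k<J$ copies $\varphi_k+\frac12$ into $\varphi_{k+1}$, and each $\mathsf D_k$ copies $\varphi_{k+1}$ back into $\varphi_k$. Adding the errors gives
$$\Big|\mathbb E\cos\big(2\pi[\varphi_{k_0}(X^n_{T_0})-\varphi_{k_0}(X_0)]\big)-(-1)^{J-k_0}\Big|\le C2^{-k_0},$$
with $C$ independent of $J$ and $k_0$. For large $k_0$ the right side is less than $1/2$. Hence $P^n_\mu$ does not converge.

In both cases, Theorem 1(a) shows that $(P^n_\mu)$ has at least two limit points, and each is the law of an energy solution. ∎
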